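\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oP}{o_{\mathbf{P}}(1)}
\DeclareMathOperator{\qu}{qu}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the L\'evy fluctuations of\\ $N$-particle branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $N$-BBM, Brownian particles branch on the real line and selection retains the $N$ right-most. Maillard proved that on the time scale $\log^3N$ the recentred quantiles of this system converge to a spectrally positive L\'evy process. We give a short, self-contained proof of his theorem, for every supercritical reproduction law of finite variance and with the value of the drift. The proof uses no auxiliary particle system and no coupling. It\^o's formula for linear functionals gives the shape of the cloud, and It\^o's formula for a product built from the FKPP travelling wave gives its motion.
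\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model and the main result}

Let $(q(k))_{k\ge0}$ be a law on the non-negative integers with finite second moment and $m=\sum_k(k-1)q(k)>0$. We allow $q(0)>0$. Particles perform independent standard Brownian motions. Each is replaced at rate $\beta=1/(2m)$ by a random number of children with law $q$. When a branching brings the population above $N$, left-most particles are removed until $N$ remain. This is the \emph{$N$-BBM}. We write $\nu^N_t$ for the counting measure of its particles at time $t$. Put
\[
a_N=\log N+3\log\log N,\qquad \mu_N=\sqrt{1-\pi^2/a_N^2},
\]
and, for $\alpha\in(0,1)$,
\[
\qu^N_\alpha(\nu)=\inf\{x\in\R:\nu([x,\infty))<\alpha N\}\in[-\infty,\infty),\qquad
M^N_\alpha(t)=\qu^N_\alpha(\nu^N_t)-\mu_Nt .
\]

Two constants enter the limit. In a branching Brownian motion without selection, started at $0$ and with drift $-1$, let $S_y$ be the number of particles absorbed by a barrier at $-y$. As $y\to\infty$, the variable $ye^{-y}S_y$ has a limit $W$ in law \cite{Neveu}. Set
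\[
c_W=\lim_{x\to\infty}\big(\E[W\Ind_{(W\le x)}]-\log x\big),\qquad
c_{\log}=\int_0^\infty\big[\log(1+x)\Ind_{(\log(1+x)\le1)}-x\Ind_{(x\le1)}\big]\frac{\dd x}{x^2}.
\]
The existence of $W$ and of $c_W$ is reproved in Lemma~\ref{lem:W}.

\begin{theorem}[Maillard \cite{Maillard}]\label{th:main}
Start the $N$-BBM from $N$ independent particles with density proportional to $\sin(\pi x/a_N)e^{-x}$ on $(0,a_N)$. For $\alpha\in(0,1)$, let $x_\alpha>0$ solve $(1+x_\alpha)e^{-x_\alpha}=\alpha$. As $N\to\infty$,
\[
\big(M^N_\alpha(t\log^3N)\big)_{t\ge0}\Longrightarrow(x_\alpha+L_t)_{t\ge0}
\]
in the sense of finite-dimensional distributions. Here $L$ is the L\'evy process with $L_0=0$ and
\begin{equation}\label{eq:levy}
\log\E[e^{i\lambda L_1}]=i\lambda c+\pi^2\int_0^\infty\big(e^{i\lambda x}-1-i\lambda x\Ind_{(x\le1)}\big)\Lambda(\dd x),
\end{equation}
where $\Lambda$ is the push-forward of $x^{-2}\Ind_{(x>0)}\dd x$ under $x\mapsto\log(1+x)$, and $c=\pi^2(c_W+c_{\log}-\log(2\pi^2))$.
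\end{theorem}

\subsection{Background and related work}

The $N$-BBM is a basic model of a front of FKPP type with weak noise. Brunet and Derrida \cite{BD} predicted that such fronts are slowed down by an amount of order $\log^{-2}N$. This was proved for branching random walks with selection by B\'erard and Gou\'er\'e \cite{BG}, and for the noisy FKPP equation by Mueller, Mytnik and Quastel \cite{MMQ}. The next correction and the fluctuations \eqref{eq:levy} were predicted by Brunet, Derrida, Mueller and Munier \cite{BDMM}. Berestycki, Berestycki and Schweinsberg \cite{BBS} established the corresponding picture when selection is replaced by absorption at a straight line. In that model the population size converges to Neveu's continuous-state branching process.

On time scales of order one, the $N$-BBM follows a free boundary problem \cite{DFPS,BBP}. Berestycki and Tough \cite{BT} showed that its stationary profile converges to the minimal travelling wave of this problem. The same wave appears in Proposition~\ref{prop:profile} below.

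\subsection{Comparison with the earlier proof and discussion}

The only earlier proof of Theorem~\ref{th:main} that we know of is Maillard's \cite{Maillard}, which takes more than a hundred pages. It constructs a branching Brownian motion absorbed at a random barrier. The barrier is moved after each ``breakout'' of a particle far to the right, and the process is analysed conditionally on the time and ancestry of the breakout. Two coloured variants of it are then coupled with the $N$-BBM, one from each side. We need none of these constructions, and we use no estimate from \cite{Maillard} or \cite{BBS}. Apart from stochastic calculus and the heat kernel of an interval, we rely only on the existence of the critical FKPP wave \cite{KPP}. Two further classical results serve to express the drift in terms of $c_W$.

Several ideas are borrowed. The functionals $Z$ and $Y$ below are adapted from \cite{BBS}; our weight $w$ is an antiderivative of theirs. Reading the position of the front from $\log Z$, and controlling the number of particles by second moments, are central in \cite{Maillard}. The tail function of the population is the main object in \cite{BBP}. Recording selection through the removed particles, without a boundary, is the point of view of Atar \cite{Atar}. Product martingales go back to McKean \cite{McKean} and Neveu \cite{Neveu}. Joining a sine profile to the critical wave is the matching argument of \cite{BD}; see \cite{BBSsurv} for a rigorous instance, and \cite{MS} for an approach to Neveu's process through Laplace transforms. Our last step is a duality argument from \cite[Section~4.4]{EK}. The contribution of this article is to apply these tools directly to the system with selection. Like \cite{Maillard}, it does not address longer time scales or the genealogy.

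\subsection{Overview of the proof}

Let $U_t(x)$ be the number of particles to the right of $x$, divided by $N$. We use only two properties of selection.

The first is that $U_t\le1$ and selection can only decrease $U_t$. To the right of any point $y$, the function $U_t$ therefore lies below the solution of a \emph{linear} equation with boundary value $1$ at $y$. In a suitable moving frame, after relaxation, this gives
\[
U_t(x)\le e^{y-x}+Z_t\,(x-y)e^{-x}+o(1),
\]
where $Z_t$ is the amplitude of the slowest mode. The best choice is $y=\log Z_t$, and then the right-hand side is the minimal travelling wave.

The second is that a particle is removed at $x$ only if $U_t(x)$ is close to $1$. By the upper bound, removals to the right of $\log Z_t$ are negligible. The evolution there is thus linear, and this yields the matching lower bound. Every quantile is then at a deterministic distance from $\log Z_t$.

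To follow $Z_t$, we apply It\^o's formula to a product $\prod_i(1-u(X_i))$ over the particles, which is close to $e^{-\lambda Z_t}$ at typical times. Far to the right, $u$ is the critical FKPP wave. Particles that run ahead then create no drift in the product, so their descendants never have to be studied. The remaining drift is an explicit function of $Z_t$, in which we recognise the generator of $L$.

\subsection{Organisation of the article}

Section~\ref{sec:results} states three propositions and deduces Theorem~\ref{th:main} from them. Section~\ref{sec:moments} contains the moment bounds. The propositions are proved in Sections~\ref{sec:profile} and~\ref{sec:product}. The two appendices, on the heat kernel and on the travelling wave, do not involve the $N$-BBM.

\subsection{Notation guide}

Throughout, $N$ is large and
\[
a=a_N,\qquad\mu=\mu_N,\qquad \ell=\log^3N,\qquad\Delta=a^{5/2}.
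\]
Thus $e^a=N\ell$, $\ell\sim a^3$ and $1-\mu=O(a^{-2})$. We write $\nu(\phi)=\int\phi\,\dd\nu$ and $x_+=x\vee0$. Primes denote derivatives in space, and $\gamma$ is Euler's constant. The filtration of the $N$-BBM is $(\F_t)$.

Constants $C$, and those in $O(\cdot)$, may depend on $q$ and on the fixed parameters ($T$, $R$, $y$, $\lambda$, a fixed test function). They never depend on $N$, time or position. The symbol $o(1)$ is a deterministic term tending to $0$ as $N\to\infty$. A relation holds with an error $\oP$ \emph{on an event} if the error, multiplied by the indicator of the event, tends to $0$ in probability. Times may be arbitrary deterministic sequences in the stated range, so such statements are uniform over that range.

\section{The martingale problem: definitions and statement of results}\label{sec:results}

\subsection{Definitions}

Fix $T>0$ and $R\ge1$. Let $\nu_t$ be $\nu^N_t$ translated by $-\mu t-R$. The particles now have drift $-\mu$. The shift $R$ will keep the bulk of the cloud to the left of the origin. Define
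\[
U_t(x)=\frac1N\nu_t([x,\infty)),\qquad \LL\phi=\tfrac12\phi''-\mu\phi'+\tfrac12\phi,
\]
and note that $\LL(e^{\mu x}v)=\frac12e^{\mu x}(v''+\pi^2a^{-2}v)$. For $b=a+\text{const}$ and $x\le a$, put
\[
w_b(x)=\frac{2\pi}{Na^2}\int_0^{x_+}e^{\mu z}\sin(\pi z/b)\,\dd z,\qquad w=w_a .
\]
We extend $w$ to $[a,\infty)$ as a constant. Uniformly on $[0,a]$ we have $w_b'(x)=(2\pi+o(1))\,b\sin(\pi x/b)e^{x-a}$. Integrating, we get for $x\le a$
\begin{gather}
|w_b|+|w_b'|\le C(1+a-x)e^{x-a},\qquad |w_b|\le Cx_+e^{x-a}\le \frac{C}{Na^3}e^{5x/4}\Ind_{(x>0)},\label{eq:w1}\\
w_b=w+O(e^{x-a}),\qquad w'=w+O(e^{x-a}),\label{eq:w2}\\
w_b(a+z)\to2\pi^2(b-a+1-z)e^z\quad\text{locally uniformly in }z\le0.\label{eq:w3}
\end{gather}
For the second part of \eqref{eq:w2}, integrate $w''=\mu w'+O(e^{x-a})$. On $(0,a)$ the function $w_b'$ is an eigenfunction of $\LL$. Integrating this relation from $0$ gives
\begin{equation}\label{eq:w4}
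\LL w_b=\frac{\pi^2}2\Big(\frac1{a^2}-\frac1{b^2}\Big)w_b+\frac{\pi^2}{Na^2b}\Ind_{(x>0)} .
\end{equation}

Now set
\[
Z_t=\nu_t(w),\qquad Y_t=\nu_t(e^{x-a}),\qquad V_t=\nu_t(e^{3(x-a)/2}),\qquad\tau=\inf\{t\ge0:Z_t\ge\tfrac12\}.
\]
Since $w\ge0$ and $w(a)\to2\pi^2$, \emph{all particles stay to the left of $a$ up to and including time $\tau$}. Finally, let $B=c_W+1-\gamma$ and define on $[0,\infty)$
\[
\Theta(z)=\begin{cases}z(1-\log z),&z\le1,\\1,&z\ge1,\end{cases}\qquad\quad
\Gamma(z)=\pi^2ze^{-z}\big(\log(2\pi^2z)-B\big),
\]
with $\Theta(0)=\Gamma(0)=0$. Both functions are bounded and uniformly continuous. The function $\Theta$ is concave, and strictly increasing on $[0,1]$. For $x\ge0$ we have $\Theta(e^{-x})=(1+x)e^{-x}$.

\subsection{Results}

\begin{proposition}\label{prop:profile}
We have $Z_0\to e^{-R}$ in probability. For fixed $x\in\R$ and $t\in[2\Delta,T\ell]$,
\[
U_t(x)=\Theta(Z_te^{-x})+\oP\quad\text{on }\{t<\tau\}.
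\]
\end{proposition}

\begin{proposition}\label{prop:tau}
The quantity $p_R=\limsup_{N}\P(\tau\le T\ell)$ tends to $0$ as $R\to\infty$.
\end{proposition}

\begin{proposition}\label{prop:mart}
Fix $\lambda>0$ and $0\le s\le t\le T$. Let $H=H_N\in[0,1]$ be $\F_{s\ell}$-measurable. Then
\[
\limsup_N\Big|\E\Big[H\Big(e^{-\lambda Z_{t\ell}}-e^{-\lambda Z_{s\ell}}-\int_s^t\Gamma(\lambda Z_{r\ell})\,\dd r\Big);\,\tau>T\ell\Big]\Big|\le(1+T\|\Gamma\|_\infty)\,p_R .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{th:main} assuming these results}

Let $\xi_t=\exp(M^N_\alpha(t\ell)-x_\alpha)\in[0,\infty)$, which does not depend on $R$. Let $\eta_t=e^{L_t}$, with $L$ independent of the particles. It suffices to show that the finite-dimensional distributions of $\xi$ converge to those of $\eta$.

\paragraph{The martingale problem for $\xi$.}
We claim that for fixed $t\in[0,T]$,
\begin{equation}\label{eq:xiZ}
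\xi_t=e^RZ_{t\ell}+\oP\quad\text{on }\{t\ell<\tau\}.
\end{equation}
The initial density converges to $xe^{-x}$, so $\xi_0\to1$ by the law of large numbers. This settles $t=0$. For $t>0$, fix $z,\delta>0$ and apply Proposition~\ref{prop:profile} at $x=x_\alpha+\log z$, recalling that $\Theta(e^{-x_\alpha})=\alpha$. Up to an event of vanishing probability, on $\{t\ell<\tau\}$,
\[
Z_{t\ell}>z+\delta\ \Rightarrow\ U_{t\ell}(x)>\alpha\ \Rightarrow\ \xi_t\ge e^Rz,\qquad
Z_{t\ell}<z-\delta\ \Rightarrow\ U_{t\ell}(x)<\alpha\ \Rightarrow\ \xi_t\le e^Rz .
\]
As $Z_{t\ell}<1/2$, finitely many values of $z$ for each $\delta$ give \eqref{eq:xiZ}.

Apply Proposition~\ref{prop:mart} with $\lambda e^R$ in place of $\lambda$ and insert \eqref{eq:xiZ}. Then let $R\to\infty$, using Proposition~\ref{prop:tau}. For all $\lambda>0$, all $0\le s\le t$ and all $\F_{s\ell}$-measurable $H=H_N\in[0,1]$, we obtain
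\begin{equation}\label{eq:MP}
\E\Big[H\Big(e^{-\lambda\xi_t}-e^{-\lambda\xi_s}-\int_s^t\Gamma(\lambda\xi_r)\,\dd r\Big)\Big]\to0 .
\end{equation}

\paragraph{The martingale problem for $\eta$.}
By the definitions of $c$ and $c_{\log}$, the generator of $L$ maps $F\in C^2_b$ to
\[
\pi^2\big(c_W-\log(2\pi^2)\big)F'(z)+\pi^2\int_0^\infty\big[F(z+\log(1+j))-F(z)-jF'(z)\Ind_{(j\le1)}\big]\frac{\dd j}{j^2}.
\]
An integration by parts gives $\int_0^\infty(e^{-xj}-1+xj\Ind_{(j\le1)})j^{-2}\dd j=x(\log x+\gamma-1)$ for $x>0$. Hence the generator maps $F(z)=\exp(-e^z)$ to $\Gamma(e^z)$. By Dynkin's formula,
\begin{equation}\label{eq:MPeta}
\E[e^{-x\eta_t}]=e^{-x}+\int_0^t\E[\Gamma(x\eta_r)]\,\dd r,\qquad x,t\ge0 .
\end{equation}

\paragraph{Duality.}
Fix $s$, $H$ and $\lambda$ as in \eqref{eq:MP}, and put
\[
h(r,r')=\E[He^{-\lambda\xi_{s+r}\eta_{r'}}],\qquad k(r,r')=\E[H\,\Gamma(\lambda\xi_{s+r}\eta_{r'})].
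\]
Use \eqref{eq:MPeta} conditionally on the particles, and \eqref{eq:MP} conditionally on $\eta$. By dominated convergence,
\[
h(r,r')=h(r,0)+\int_0^{r'}k(r,v)\,\dd v=h(0,r')+\int_0^rk(v,r')\,\dd v+o(1)
\]
for all $r,r'\ge0$, with a locally bounded error. Integrate over the segment $r+r'=t$. Both integrals of $k$ become the integral over the triangle $\{r+r'\le t\}$, and they cancel. So $D(r)=h(r,0)-h(0,r)$ satisfies $\int_0^tD(r)\,\dd r\to0$ for every $t$. The same display shows that $|D(r)-D(t)|\le2\|\Gamma\|_\infty|r-t|+o(1)$. Averaging over $r\in[t,t+\delta]$ and letting $\delta\to0$, we find $D(t)\to0$. That is,
\begin{equation}\label{eq:dual}
\E[He^{-\lambda\xi_{s+t}}]-\E[He^{-\lambda\xi_s\eta_t}]\to0 .
\end{equation}

Let $0=t_0<\dots<t_n$, and suppose that $(\xi_{t_j})_{j<n}$ converges in law to $(\eta_{t_j})_{j<n}$. This is true for $n=1$. Take $s=t_{n-1}$, $t=t_n-t_{n-1}$ and $H=\exp(-\sum_{j<n}\lambda_j\xi_{t_j})$ in \eqref{eq:dual}. Since $L$ has stationary independent increments, the Laplace transform of $(\xi_{t_j})_{j\le n}$ converges to that of $(\eta_{t_j})_{j\le n}$. The theorem follows by induction. \qed

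\section{Linear functionals and moment bounds}\label{sec:moments}

In this section, $0\le t_0\le t\le T\ell$ and $y\le0$ is fixed.

\subsection{It\^o's formula}

Let $\phi_s(x)$ be smooth on $[t_0,t]\times[y,a]$ and zero for $x\le y$. If $\phi_s'(y+)=0$, then
\begin{equation}\label{eq:ito}
\nu_{t\wedge\tau}(\phi_{t\wedge\tau})=\nu_{t_0}(\phi_{t_0})+\int_{t_0}^{t\wedge\tau}\nu_s\big((\partial_s+\LL)\phi_s\big)\,\dd s-K(\phi)+\M(\phi)\quad\text{on }\{t_0\le\tau\}.
\end{equation}
Here $K(\phi)$ is the sum of $\phi_s(x)$ over the particles removed by selection, where $s\in(t_0,t\wedge\tau]$ and $x$ are the time and place of removal. The term $\M(\phi)$ is the increment over $(t_0,t\wedge\tau]$ of a martingale. It collects the Brownian integrals and the compensated jumps $(k-1)\phi_s(x)$ due to branchings into $k$ children. It is centred and, as $q$ has a second moment,
\begin{equation}\label{eq:qv}
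\E[\M(\phi)^2]\le C\int_{t_0}^t\E[\nu_s(\phi_s^2+\phi_s'^2);\,s<\tau]\,\dd s .
\end{equation}
If instead $\phi_s'(y+)\ge0$, Tanaka's formula adds a non-negative local time term, and \eqref{eq:ito} holds with ``$\ge$''.

Let $(P_s)$ be the semigroup of $\LL$ on $(y,a)$ with Dirichlet boundary conditions. For non-negative $g\in C_c^\infty(y,a)$, extend $P_sg$ by zero to $x\le y$ and put $G_s(x)=\int_{-\infty}^xP_sg$. The next lemma is the basic tool. In \eqref{eq:up}, selection has disappeared.

\begin{lemma}\label{lem:duhamel}
We have
\begin{equation}\label{eq:up}
\Ind_{(t<\tau)}\int U_tg\le\frac1N\nu_{t_0}(G_{t-t_0})\Ind_{(t_0\le\tau)}+\frac12\int_0^{t-t_0}(P_sg)'(y+)\,\dd s+\frac1N\M(G_{t-\cdot}),
\end{equation}
and, on $\{t<\tau\}$,
\begin{equation}\label{eq:low}
\nu_t(g)\ge\nu_{t_0}(P_{t-t_0}g)-K(P_{t-\cdot}g)+\M(P_{t-\cdot}g).
\end{equation}
\end{lemma}

\begin{proof}
The function $P_{t-s}g$ is annihilated by $\partial_s+\LL$ on $(y,a)$, and $(P_{t-s}g)'(y+)\ge0$. This gives \eqref{eq:low}. It also shows that $(\partial_s+\LL)G_{t-s}$ is constant on $(y,a)$. Evaluating at $y+$,
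\[
(\partial_s+\LL)G_{t-s}=\tfrac12(P_{t-s}g)'(y+)\Ind_{(x>y)} .
\]
Apply \eqref{eq:ito} to $\phi_s=G_{t-s}\ge0$. Drop $K(\phi)\ge0$, use that there are at most $N$ particles, and note that $\nu_t(G_0)=N\int U_tg$. This gives \eqref{eq:up}.
\end{proof}

We call $g$ \emph{admissible} if moreover $g+|g'|\le Ce^{2x/3}$, with $C$ independent of $N$. The estimates we need on $P_sg$ for such $g$ are in Lemma~\ref{lem:kernel}.

\subsection{The particles near the right border}

\begin{lemma}\label{lem:first}
We have $\E[Y_t;\,t<\tau]\le C/a$ and $\E[V_t;\,t<\tau]\le C/a^3$. For $t=0$ the restriction to $\{t<\tau\}$ may be omitted. In particular,
\begin{equation}\label{eq:noise}
|\phi_s|+|\phi_s'|\le Ce^{3(x-a)/4}\quad\Longrightarrow\quad\E[\M(\phi)^2]\le C(t-t_0)/a^3 .
\end{equation}
\end{lemma}

\begin{proof}
Take $y=0$. For a constant $A\ge1$ and $x\in[0,a]$, let
\[
\bar U_t(x)=Ae^{-\mu x}\Big[\Big(1-\frac xa\Big)\cos\frac{\pi x}a+\Big(a+\frac{\pi t}{a^2}\Big)\sin\frac{\pi x}a\Big].
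\]
The bracket solves $\partial_tv=\frac12(v''+\pi^2a^{-2}v)$. It equals $1$ at $x=0$ and $0$ at $x=a$. Green's formula therefore gives
\begin{equation}\label{eq:green}
\int\bar U_tg=\int\bar U_0P_tg+\frac A2\int_0^t(P_sg)'(0+)\,\dd s .
\end{equation}
The initial law satisfies $\E[U_0(x)]\le C(1+x)e^{-x}$ on $[0,a/2]$ and $\E[U_0(x)]\le Ca\sin(\pi x/a)e^{-x}$ on $[a/2,a]$. Hence we can fix $A$ such that $\E[U_0]\le\bar U_0$ on $[0,a]$. Take expectations in \eqref{eq:up} with $t_0=0$ and compare with \eqref{eq:green}. As $g$ is arbitrary, for almost every $x\in(0,a)$,
\begin{equation}\label{eq:mean}
\E[U_t(x);\,t<\tau]\le\bar U_t(x)\le Ce^{-x}\big(1+x\wedge(a-x)\big).
\end{equation}
For $x\le0$ we use $U_t\le1$. Before $\tau$, we have $\nu_t(e^{\theta(x-a)})=\theta N\int_{-\infty}^aU_t(x)e^{\theta(x-a)}\dd x$ for $\theta>0$. Since $Ne^{-a}\le Ca^{-3}$, the choices $\theta=1$ and $\theta=3/2$ give the two bounds. Then \eqref{eq:noise} follows from \eqref{eq:qv}.
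\end{proof}

By independence of the initial particles, $\Var\nu_0(\phi)\le\E[\nu_0(\phi^2)]$. So the lemma also gives
\begin{equation}\label{eq:var0}
|\phi|\le Ce^{3(x-a)/4}\quad\Longrightarrow\quad\Var\nu_0(\phi)\le C/a^3 .
\end{equation}

\subsection{The removed particles}

Call a branching \emph{large} if it produces more than $N^{2/3}$ children. The expected number of large branchings before time $T\ell$ is at most $CN\ell N^{-4/3}=o(1)$. Let $K^*(\phi)$ be the part of $K(\phi)$ due to the other branchings, and set
\[
Q_t=\qu^N_{1-N^{-1/3}}(\nu_t).
\]

\begin{lemma}\label{lem:kill}
Let $y\in[-\infty,0]$ and $A\in\F_{t_0}$. If $0\le\phi_s(x)\le\theta(s)e^{5x/4}\Ind_{(x>y)}$ with $\theta$ deterministic, then
\[
\E[K^*(\phi);A]\le CN\int_{t_0}^t\theta(s)\,\P(A,\ Q_s>y,\ s<\tau)^{1/16}\,\dd s .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:Q}
\E[e^{4Q_t/3};\,t<\tau]\le C .
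\end{equation}
Choose an admissible $g$ on $(0,a)$ that equals $e^{2x/3}$ on $[1,a-1]$. We have $U_t\ge1/2$ to the left of $Q_t$, and $Q_t\le a$ before $\tau$. Thus $e^{2Q_t/3}\le C(1+\int U_tg)$ on $\{t<\tau\}$. It remains to bound in $L^2$ the three terms on the right of \eqref{eq:up}, with $t_0=0$. By Lemma~\ref{lem:kernel}(i), the function $G_s/N$ satisfies the hypotheses of \eqref{eq:noise} and \eqref{eq:var0}. This bounds the third term and the variance of the first. By \eqref{eq:green} and \eqref{eq:mean}, the mean of the first term plus the second term is at most $\int\bar U_tg\le C$. This proves \eqref{eq:Q}.

Suppose now that a particle is removed at time $s$ and place $x$, after a branching that is not large. Then $N$ survivors lie in $[x,\infty)$, and at most $N^{2/3}$ of them are newborn. Hence $x\le Q_{s-}$. A branching into $k$ children causes at most $k$ removals, and it occurs at rate at most $N\beta q(k)$. Therefore
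\[
\E[K^*(\phi);A]\le CN\int_{t_0}^t\theta(s)\,\E[e^{5Q_s/4};\ A,\ Q_s>y,\ s<\tau]\,\dd s .
\]
We conclude by \eqref{eq:Q} and H\"older's inequality with exponents $16/15$ and $16$.
\end{proof}

\section{The shape of the cloud}\label{sec:profile}

By \eqref{eq:w4} and \eqref{eq:ito}, on $\{t_0\le\tau\}$,
\begin{equation}\label{eq:Z}
Z_{t\wedge\tau}=Z_{t_0}+\frac{\pi^2}{a^3}\int_{t_0}^{t\wedge\tau}U_s(0)\,\dd s-K(w)+\M(w).
\end{equation}

\begin{lemma}\label{lem:slow}
We have $\E[Z_0]\to e^{-R}$ and $\Var Z_0\to0$. If $0\le t_0\le t\le T\ell$ and $t-t_0\le\Delta$, then $Z_t=Z_{t_0}+\oP$ on $\{t<\tau\}$.
\end{lemma}

\begin{proof}
Before the shift by $R$, the initial density is $(1+o(1))\frac a\pi\sin(\pi x/a)e^{-x}$. By \eqref{eq:w2} and Lemma~\ref{lem:first},
\[
\E[Z_0]=\E[\nu_0(w')]+O(1/a)=(e^{-R}+o(1))\,\frac2a\int_R^a\sin\frac{\pi(x-R)}a\sin\frac{\pi x}a\,\dd x+O(1/a)\to e^{-R}.
\]
The variance vanishes by \eqref{eq:w1} and \eqref{eq:var0}. For the last claim, use \eqref{eq:Z}. The integral term, $\E[K^*(w)]$ and $\E[\M(w)^2]$ are all $O(\Delta/a^3)=o(1)$, by \eqref{eq:w1}, Lemma~\ref{lem:kill} and \eqref{eq:noise}. Moreover $K=K^*$ with probability tending to one.
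\end{proof}

\subsection{Proof of Proposition \ref{prop:profile}}

The claim about $Z_0$ is in Lemma~\ref{lem:slow}. Let $t\in[\Delta,T\ell]$ and $t_0=t-\Delta$. All relations involving $\oP$ below are meant on $\{t<\tau\}$.

Fix $y\le0$ and a non-negative $g\in C_c^\infty(y,\infty)$, and write $\langle g\rangle=\int(x-y)e^{-x}g(x)\,\dd x$. By Lemma~\ref{lem:kernel}(i) and \eqref{eq:noise}, the martingale terms in \eqref{eq:up} and \eqref{eq:low} satisfy $\M/N=\oP$. By Lemma~\ref{lem:first}, $Y_{t_0}=\oP$. So Lemma~\ref{lem:kernel}(iv) gives
\begin{equation}\label{eq:relax}
\frac1N\nu_{t_0}(G_\Delta)=\langle g\rangle Z_{t_0}+\oP,\qquad\frac1N\nu_{t_0}(P_\Delta g)=\langle g\rangle Z_{t_0}+\oP .
\end{equation}

\paragraph{Upper bound.}
Combining \eqref{eq:up}, \eqref{eq:relax}, Lemma~\ref{lem:kernel}(iii) and Lemma~\ref{lem:slow}, we get
\[
\int U_tg\le\int\big(e^{y-x}+Z_t(x-y)e^{-x}\big)g(x)\,\dd x+\oP .
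\]
Fix $x>y$, and let $g$ be a probability density concentrated just to the left of $x$. As $U_t$ is non-increasing and $Z_t<1/2$, it follows that
\[
U_t(x)\le e^{y-x}+Z_t(x-y)e^{-x}+\oP .
\]
This also holds, trivially, for $x=y$. For $z\in[0,1/2]$ we have
\[
\inf_{y\le x\wedge0}\big(e^{y-x}+z(x-y)e^{-x}\big)=\Theta(ze^{-x}),
\]
the infimum being attained at $y=x\wedge\log z$ if $z>0$. By compactness, finitely many $y$ approximate this infimum to any given accuracy, uniformly in $z$. Hence, for $t\in[\Delta,T\ell]$,
\begin{equation}\label{eq:upper}
U_t(x)\le\Theta(Z_te^{-x})+\oP .
\end{equation}
Now $Q_t>y$ implies $U_t(y)\ge1-N^{-1/3}$, whereas $\Theta(e^{-\delta})<1$ for $\delta>0$. So \eqref{eq:upper} locates the removals: for fixed $y$ and $\delta>0$,
\begin{equation}\label{eq:locate}
\sup_{\Delta\le s\le T\ell}\P\big(Q_s>y,\ Z_s\le e^{y-\delta},\ s<\tau\big)\to0 .
\end{equation}

\paragraph{Lower bound.}
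Let $t\ge2\Delta$, $\delta\in(0,1/4)$ and $A=\{Z_{t_0}\le e^{y-2\delta}\}$. By \eqref{eq:locate} and Lemma~\ref{lem:slow}, $\P(A,\,Q_s>y,\,s<\tau)\to0$ uniformly in $s\in[t_0,t]$. Lemmas~\ref{lem:kill} and~\ref{lem:kernel}(ii) then give $\E[K^*(P_{t-\cdot}g);A]=o(N)$. Therefore \eqref{eq:low} and \eqref{eq:relax} yield
\[
\frac1N\nu_t(g)\ge\langle g\rangle Z_{t_0}+\oP\quad\text{on }A .
\]
Fix $x\in\R$ and let $g$ increase to the indicator of $(x\vee y,\infty)$. Then $\nu_t(g)\le NU_t(x)$, and $\langle g\rangle$ increases to $e^{-y}\Theta(e^{y-x})$. Consequently
\[
U_t(x)\ge e^{-3\delta}\,\Theta(Z_{t_0}e^{-x})+\oP\quad\text{on }\{e^{y-3\delta}<Z_{t_0}\le e^{y-2\delta}\}.
\]
Finitely many of these events, with $y=0,-\delta,-2\delta,\dots$, cover $\{\delta\le Z_{t_0}\le1/2\}$. On $\{Z_{t_0}<\delta\}$ we have $\Theta(Z_{t_0}e^{-x})\le\Theta(\delta e^{-x})$. Letting $\delta\to0$ and using Lemma~\ref{lem:slow}, we obtain the reverse of \eqref{eq:upper}. \qed

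\subsection{Proof of Proposition \ref{prop:tau}}

Let $z(t)=\limsup_N\E[Z_{t\ell\wedge\tau}]$ for $t\in[0,T]$. By \eqref{eq:upper} and Jensen's inequality,
\[
\E[U_s(0);\,s<\tau]\le\Theta(\E[Z_{s\wedge\tau}])+o(1),\qquad s\in[\Delta,T\ell].
\]
Take expectations in \eqref{eq:Z} with $t_0=0$ and drop $K(w)\ge0$. Fatou's lemma gives
\[
z(t)\le\bar z(t):=e^{-R}+\pi^2\int_0^t\Theta(z(r))\,\dd r .
\]
Thus $\dd\bar z/\dd t\le\pi^2\Theta(\bar z)$ almost everywhere, and $\int_{e^{-R}}^{\bar z(T)}\dd z/\Theta(z)\le\pi^2T$. As $1/\Theta$ is not integrable at $0$, we have $\bar z(T)\to0$ as $R\to\infty$. Finally $Z_\tau\ge1/2$ when $\tau<\infty$, so $p_R\le2\bar z(T)$. \qed

\section{The motion of the cloud}\label{sec:product}

\subsection{The test function}

For $u\in[0,1]$, let
\[
\psi(u)=\beta\Big(\sum_kq(k)(1-u)^k-1+(m+1)u\Big).
\]
Then $\psi(0)=0$ and $0\le\psi'(u)\le Cu$, because $q$ has a second moment. Lemmas~\ref{lem:wave} and~\ref{lem:W} provide a function $\omega:\R\to(0,1)$ with
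\begin{equation}\label{eq:wave}
\tfrac12\omega''-\omega'+\tfrac12\omega=\psi(\omega),\qquad\omega(z)=(B-z)e^z+\rho(z),
\end{equation}
where $\rho\ge0$ and $\rho+|\rho'|=O(e^{3z/2})$ as $z\to-\infty$.

Fix $\lambda>0$. We replace the linear part $(B-z)e^z$ of the wave by $\lambda w_b$. For the two to match, we set
\[
\sigma=\log(2\pi^2\lambda),\qquad b=a+B-1-\sigma,\qquad u(x)=\lambda w_b(x)+\rho(x-a+\sigma),\quad x\le a .
\]

\begin{lemma}\label{lem:u}
Uniformly in $x\le a$, we have $0\le u\le1$ and
\begin{gather}
u=\lambda w+O(e^{x-a}),\qquad u\le Ce^{3(x-a)/4},\qquad u\le\frac C{Na^3}e^{5x/4}\big(\Ind_{(x>0)}+o(1)\big),\label{eq:u1}\\
\LL u-\psi(u)=\frac{\pi^2\lambda}{a^3}\Big[(B-1-\sigma+o(1))\,w_b+\frac{1+o(1)}N\Ind_{(x>0)}\Big]+o(1)\,e^{3(x-a)/2}.\label{eq:u2}
\end{gather}
\end{lemma}

\begin{proof}
Write $z=x-a+\sigma$. The bounds \eqref{eq:u1} follow from \eqref{eq:w1}, \eqref{eq:w2} and $\rho(z)\le Ce^{5(x-a)/4}$. By \eqref{eq:w3} and the choice of $\sigma$ and $b$, we have $u(x)-\omega(z)\to0$ uniformly for bounded $z$. Hence $0<u<1$ on any bounded range of $z$. When $z$ is below a large negative constant, $u\le1$ by \eqref{eq:u1}, and $u\ge0$ because $x\le b$.

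The function $(B-z)e^z$ is annihilated by the left-hand side of the differential equation in \eqref{eq:wave}. Thus
\[
\LL u-\psi(u)=\lambda\LL w_b+(1-\mu)\rho'(z)+\big[\psi(\omega(z))-\psi(u(x))\big].
\]
The first term is given by \eqref{eq:w4}, and the second is $o(1)e^{3z/2}$. The third tends to zero uniformly for bounded $z$. It is also bounded by $C(\omega^2+u^2)\le C(1+z^2)e^{2z}$, so it is $o(1)e^{3z/2}$ uniformly. This proves \eqref{eq:u2}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mart}}

For $r\le\tau$, denote the atoms of $\nu_r$ by $X_i$ and put $\Phi_r=\prod_i(1-u(X_i))\in[0,1]$. The function $u$ is $C^1$ and piecewise smooth. A branching at $x$ replaces the factor $1-u(x)$ by $(1-u(x))^k$, and $\beta\big(\sum_kq(k)(1-u)^k-(1-u)\big)=\psi(u)-u/2$. It\^o's formula therefore shows that
\begin{equation}\label{eq:Phi}
\Phi_{r\wedge\tau}-\int_0^{r\wedge\tau}D_v\,\dd v-\Sigma_{r\wedge\tau}\quad\text{is a martingale,}
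\end{equation}
where $\Sigma$ is the sum of the upward jumps of $\Phi$ caused by selection, and
\[
D_r=-\sum_i\big(\LL u-\psi(u)\big)(X_i)\prod_{j\ne i}\big(1-u(X_j)\big).
\]

\paragraph{The selection term.}
Each selection step raises $\Phi$ by at most $1$, and by at most the sum of $u$ over the removed particles. Large branchings thus contribute $o(1)$ in expectation. For the others, use the last bound in \eqref{eq:u1} and Lemma~\ref{lem:kill}, with $y=0$ and with $y=-\infty$. This gives
\begin{equation}\label{eq:Sigma}
\E[\Sigma_{T\ell\wedge\tau}]\le\frac C{a^3}\int_0^{T\ell}\P(Q_r>0,\ r<\tau)^{1/16}\,\dd r+o(1)\to0 .
\end{equation}
The convergence follows from \eqref{eq:locate} with $y=0$, since $Z_r<1/2$ before $\tau$.

\paragraph{The drift term.}
Let $r<\tau$. By \eqref{eq:u1},
\[
\sum_iu(X_i)=\lambda Z_r+O(Y_r),\qquad\sum_iu(X_i)^2\le CV_r\le CY_r .
\]
Since $|1-u-e^{-u}|\le u^2$, it follows that
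\begin{equation}\label{eq:PhiZ}
\Phi_r=e^{-\lambda Z_r}+O(1\wedge Y_r^{1/2}).
\end{equation}
The same holds for each product with one factor omitted, because $\max_iu(X_i)\le CY_r^{1/2}$. Using \eqref{eq:u2}, \eqref{eq:w2} and $Z_r<1/2$, we get for almost every $r<\tau$
\[
\ell D_r=-\pi^2\lambda e^{-\lambda Z_r}\big[(B-1-\sigma)Z_r+U_r(0)\big]+O(Y_r^{1/2}+Y_r)+o(1)(1+a^3V_r).
\]
By Lemma~\ref{lem:first}, the error terms tend to zero in $L^1$ on $\{r<\tau\}$, uniformly in $r\le T\ell$. For $r\ge2\Delta$, Proposition~\ref{prop:profile} lets us replace the bounded variable $U_r(0)$ by $Z_r(1-\log Z_r)$. The main term then becomes
\[
\pi^2\lambda Z_re^{-\lambda Z_r}(\log Z_r+\sigma-B)=\Gamma(\lambda Z_r).
\]
As $\Delta=o(\ell)$, we conclude that
\begin{equation}\label{eq:drift}
\frac1\ell\int_0^{T\ell}\E\big[\,|\ell D_r-\Gamma(\lambda Z_r)|;\ r<\tau\big]\,\dd r\to0 .
\end{equation}

\paragraph{Conclusion.}
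By \eqref{eq:Phi}, \eqref{eq:Sigma} and \eqref{eq:drift},
\[
\E\Big[H\Big(\Phi_{t\ell\wedge\tau}-\Phi_{s\ell\wedge\tau}-\int_s^t\Gamma(\lambda Z_{r\ell})\Ind_{(r\ell<\tau)}\,\dd r\Big)\Big]\to0 .
\]
The variable under the expectation is bounded by $1+T\|\Gamma\|_\infty$. On $\{\tau>T\ell\}$ it differs from the one in the proposition by $\oP$, by \eqref{eq:PhiZ} and Lemma~\ref{lem:first}. The proposition follows. \qed

\appendix

\section{Brownian motion in an interval}

Fix $y\le0$, and recall $P_s$, $G_s$ and admissibility from Section~\ref{sec:moments}. Put $\kappa(s)=(1+s)^{-3/2}+a^{-3}$, so that $\int_0^{T\ell}\kappa\le C$.

\begin{lemma}\label{lem:kernel}
Let $g$ be admissible. For $s\le T\ell$ and $x\le a$:
\begin{enumerate}
\item[(i)] $G_s+P_sg+|(P_sg)'|\le CNe^{3(x-a)/4}$;
\item[(ii)] $P_sg(x)\le C\kappa(s)e^{5x/4}\Ind_{(x>y)}$.
\end{enumerate}
If $g$ does not depend on $N$ and $\langle g\rangle=\int(x-y)e^{-x}g(x)\,\dd x$, then also:
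\begin{enumerate}
\item[(iii)] $\frac12\int_0^\Delta(P_sg)'(y+)\,\dd s\le\int e^{y-x}g(x)\,\dd x+o(1)$;
\item[(iv)] both $P_\Delta g/N$ and $G_\Delta/N$ equal $(\langle g\rangle+o(1))w+O(e^{x-a})$, uniformly in $x\le a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=a-y$ and $\tilde g=e^{-\mu x}g$, so that $\tilde g+|\tilde g'|\le Ce^{-(x-y)/4}$. Let $(p_s)$ be the semigroup of Brownian motion killed outside $(y,a)$. Then $P_sg=e^{\mu x}v_s$ with $v_s=e^{\pi^2s/(2a^2)}p_s\tilde g$. We first prove that
\begin{equation}\label{eq:star}
|v_s'(x)|\le C\big((1+\sqrt s+x-y)^{-3}+a^{-3}\big),\qquad x\in[y,a],\ s\le T\ell .
\end{equation}
For $s\ge a^2$, differentiate the sine series
\begin{equation}\label{eq:sine}
v_s(x)=\frac2d\sum_{n\ge1}c_n\,e^{\frac{\pi^2}2(a^{-2}-n^2d^{-2})s}\sin\frac{n\pi(x-y)}d,\qquad c_n=\int\tilde g(x)\sin\frac{n\pi(x-y)}d\,\dd x .
\end{equation}
Since $|c_n|\le Cn/a$ and $(a^{-2}-d^{-2})s=O(1)$, we get $|v_s'|\le Ca^{-3}$.

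For $s\le a^2$, let $F(z)=-\int_{y+|z|}^\infty\tilde g$. This is a smooth even function with $|F|+|F''|\le Ce^{-|z|/4}$, and $F'$ is the odd extension of $\tilde g(y+\cdot)$. With $h_s$ the centred Gaussian density of variance $s$, the method of images gives
\[
(p_s\tilde g)'(x)=\sum_{j\in\Z}(h_s*F'')(x-y+2jd).
\]
We have $|h_s*F''|(z)\le C(1+\sqrt s+|z|)^{-3}$. For $s\le1$ this follows from the bound on $F''$. For $s\ge1$, write $h_s*F''=h_s''*F$ and use
\[
|h_s''(z-z')|\le C(\sqrt s+|z-z'|)^{-3}\le C(\sqrt s+|z|)^{-3}(1+|z'|)^3 .
\]
The terms with $j\ne0$ add up to $O(a^{-3})$, and \eqref{eq:star} follows.

Since $(1+x-y)(1+a-x)\ge a$, the bound \eqref{eq:star} implies $|v_s'(x)|\le Ca^{-3}(1+a-x)^3$. Integrating from $a$ gives $v_s(x)\le Ca^{-3}(1+a-x)^4$. As $a^{-3}e^a\le N$, this proves (i). The bound \eqref{eq:star} also implies $|v_s'|\le C\kappa(s)$. Integrating from $y$ gives (ii).

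For (iii), note that $(P_sg)'(y+)=e^{\mu y}v_s'(y)$. The times $s\in[a,\Delta]$ contribute at most $C\int_a^\Delta\kappa=o(1)$. For $s\le a$, the factor $e^{\pi^2s/(2a^2)}$ is $1+o(1)$. Moreover $\frac12\int_0^\infty(p_s\tilde g)'(y)\,\dd s$ is the mass absorbed at $y$, which is at most $\int\tilde g$. This proves (iii).

For (iv), take $s=\Delta$ in \eqref{eq:sine}. We have $c_1=(\langle g\rangle+o(1))\pi/a$, $\Delta/a^2\to\infty$ and $\Delta/a^3\to0$. The inequality $|\sin n\theta|\le n\sin\theta$ on $[0,\pi]$ controls the terms with $n\ge2$. Hence
\[
\frac1NP_\Delta g(x)=(\langle g\rangle+o(1))\frac{2\pi}{Na^2}e^{\mu x}\sin\frac{\pi(x-y)}d\,\Ind_{(x>y)}=(\langle g\rangle+o(1))w'(x)+O(e^{x-a}).
\]
The claim for $P_\Delta g$ follows from \eqref{eq:w2}, and the claim for $G_\Delta$ by integration.
\end{proof}

\section{The critical travelling wave}

The function $f(u)=u/2-\psi(u)$ is concave and $C^2$ on $[0,1]$, with $f(0)=0$, $f'(0)=1/2$ and $f(1)=-\beta q(0)\le0$. Let $u_*\le1$ be its first positive zero. For such $f$, Kolmogorov, Petrovskii and Piskunov \cite{KPP} proved that
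\[
\tfrac12\omega''-\omega'+f(\omega)=0
\]
has a strictly increasing solution on $\R$, with $(\omega,\omega')\to(0,0)$ at $-\infty$ and $\omega\to u_*$ at $+\infty$.

\begin{lemma}\label{lem:wave}
After a translation, $\omega(z)=(B_0-z)e^z+\rho(z)$ for a constant $B_0$, where $\rho\ge0$ and $\rho+|\rho'|=O(e^{3z/2})$ as $z\to-\infty$.
\end{lemma}

\begin{proof}
The linearised equation at $0$ has the double characteristic root $1$, so $\omega=O(e^{9z/10})$ at $-\infty$. The function $v=e^{-z}\omega$ satisfies $v''=2e^{-z}\psi(\omega)$, which is non-negative and $O(e^{4z/5})$. Hence, for some constants $A_0$ and $B_0$,
\[
v(z)=B_0-A_0z+\int_{-\infty}^z(z-z')v''(z')\,\dd z' .
\]
The integral is non-negative, and both it and its derivative are $O(e^{4z/5})$. Since $v$ is convex, positive and tends to $0$ at $+\infty$, we have $A_0>0$. A translation of $\omega$ makes $A_0=1$.
\end{proof}

The last lemma only serves to express $B_0$ through $c_W$. Its first part is Neveu's argument \cite{Neveu}, and the tail of $W$ was obtained in \cite{BBS} for binary branching.

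\begin{lemma}\label{lem:W}
The limits $W$ and $c_W$ exist, and $B_0=c_W+1-\gamma=B$.
\end{lemma}

\begin{proof}
For branching Brownian motion with drift $-1$ and no selection, $\prod_i(1-\omega(z+X_i))$ is a bounded martingale, by the computation leading to \eqref{eq:Phi}. It remains one if particles are frozen on hitting $-y$. By Kesten's theorem \cite{Kesten}, at this critical drift almost surely no unfrozen particle is left after a finite time. Hence $1-\omega(z)=\E[(1-\omega(z-y))^{S_y}]$. As $\omega(z-y)\sim e^zye^{-y}$ for $y\to\infty$, the variable $ye^{-y}S_y$ converges in law to some $W$ with $\E[\exp(-e^zW)]=1-\omega(z)$. Equivalently,
\begin{equation}\label{eq:LW}
\int_0^\infty e^{-sx}\P(W>x)\,\dd x=B_0-\log s+\rho(\log s)/s,\qquad s>0 .
\end{equation}
Differentiating in $s$ gives $\int_0^\infty xe^{-sx}\P(W>x)\,\dd x\sim1/s$ as $s\to0$. By Karamata's Tauberian theorem \cite[Section~1.7]{BGT}, $\int_0^xv\,\P(W>v)\,\dd v\sim x$ as $x\to\infty$. Monotonicity of the tail then gives $\P(W>x)\sim1/x$. By dominated convergence, as $s\to0$,
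\[
\int_0^\infty(\Ind_{(sx\le1)}-e^{-sx})\P(W>x)\,\dd x\to\int_0^\infty(\Ind_{(v\le1)}-e^{-v})\frac{\dd v}v=\gamma .
\]
With \eqref{eq:LW}, this shows that $\E[W\wedge x]=\log x+B_0+\gamma+o(1)$ as $x\to\infty$. Subtracting $x\P(W>x)\to1$, we get $c_W=B_0+\gamma-1$.
\end{proof}

\end{document}
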